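\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,longtable}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\bL}{\bar\Lambda}

\begin{document}

\title[Almost cyclic elements of arbitrary order]{On almost cyclic elements of arbitrary order in the representations of the sporadic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix is almost cyclic if it is similar to $\diag(\alpha\Id,M_1)$ with $M_1$ cyclic. We find all the almost cyclic elements in the irreducible projective representations of the almost simple groups with sporadic socle, over an algebraically closed field of any characteristic. This removes the hypothesis of prime-power order from the classification of Di Martino, Pellegrini and Zalesski, and extends it to outer automorphisms. Exactly fifteen sporadic groups occur, and the degree $n$ is at most $28$. Except in one representation, the minimum polynomial of a non-scalar almost cyclic element has degree at least $n-1$.
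\end{abstract}

\maketitle

\section{Introduction}

A finite linear group can often be identified from the shape of one of its matrices. The classification of reflection groups is a result of this kind, and so is the work of Guralnick, Penttila, Praeger and Saxl \cite{GPPS} on elements whose order has a large primitive prime divisor. The following notion covers reflections and the elements of prime order studied there. A square matrix is \emph{cyclic} if its minimum polynomial equals its characteristic polynomial. It is \emph{almost cyclic} if it is similar to $\diag(\alpha\Id_h,M_1)$, where $h\geq0$ and $M_1$ is cyclic.

Di Martino, Pellegrini and Zalesski \cite{DPZ} classified the almost cyclic elements of prime-power order in the irreducible representations of the quasi-simple sporadic groups. Elements of prime-power order have also been studied in groups of Lie type \cite{DZ,DPZ2} and in alternating groups \cite{Z}. It is remarked in \cite{Z} that elements of arbitrary order would need considerably more work. Two other cases are known. Katz and Tiep \cite[\S6]{KT} determined the cyclic elements of almost quasi-simple groups in characteristic zero, and Craven \cite{Cr} studied unipotent almost cyclic elements.

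The general case does not reduce to these, since a power of an almost cyclic matrix need not be almost cyclic. For example, $McL$ has no non-trivial almost cyclic element of prime-power order in any irreducible representation. However, its elements of order $30$ turn out to be cyclic on its smallest module in every characteristic.

In this paper we solve the problem completely for the sporadic groups. Let $G<GL(n,F)$ be a finite irreducible group such that $G/Z(G)$ is almost simple with sporadic socle. Theorems \ref{main} and \ref{induced} list all the non-scalar almost cyclic elements of $G$, and say which of them are cyclic. There is no restriction on the order of the element or on the characteristic, and outer automorphisms are allowed. For inner elements of prime-power order our list agrees with that of \cite{DPZ}, with one addition. The elements of order $11$ of $2.Suz$ are almost cyclic in degree $12$ and characteristic $3$, and this entry is missing from the arXiv version of \cite{DPZ}.

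As in \cite{DPZ}, we first bound the degree by means of generation by conjugates. We apply that argument to the powers of the element as well, and use the exact generation numbers found by Fawcett, M\"uller, O'Brien and Wilson \cite{FMOW}. This is done in Section \ref{secgen}, and leaves a short list of modules. The main difficulty then comes from elements which are neither semisimple nor unipotent, because Brauer characters do not give their Jordan forms. In Sections \ref{mathieu}--\ref{leech} we find these forms from integral lattices, Frobenius subgroups and rank estimates. The results are stated in Section \ref{results}.

No new machine computation is used, but we rely on published data. Element orders, power maps, cycle types and eigenvalue multiplicities are those given by the ordinary and Brauer character tables \cite{Atl,ABC,Br} and by the Frame shapes of $2.Co_1$ \cite{Ko,DM}. The representations of small degree are listed in \cite{HM,J}. For the uniqueness of the modules of degree $24$ for $Co_1$ and $2.Co_1$ in characteristics $2,3,5$, see \cite[\S4]{FMOW}.

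\medskip
{\bf Notation.} The field $F$ is algebraically closed of characteristic $\ell\geq0$, and $V$ is an $F$-space of dimension $n$. For $g\in GL(V)$ we write $g=su$ for the Jordan decomposition and $V_\lambda$ for the $\lambda$-eigenspace of $s$. The number of distinct eigenvalues of $s$ is $e(s)$, and the number of Jordan blocks of $u$ is $b(u)$. The \emph{type} of $u$ is the list of its block sizes, and $u$ is \emph{free} if they all equal $|u|$. In such lists exponents denote repetition. A semisimple element has \emph{multiplicities} $(m_0;m_1,m_2,\dots)$ if its fixed space has dimension $m_0$ and its other eigenspaces have dimensions $m_1,m_2,\dots$. The $k$-th cyclotomic polynomial is $\Phi_k$. Classes are named as in \cite{Atl}, and $11AB$ stands for $11A$ and $11B$.

\section{Basic machinery}\label{mach}

The following facts are immediate from the Jordan form, and will be used without reference. An element $g$ is almost cyclic if and only if $(g-\alpha)V$ is a cyclic $F[g]$-module for some $\alpha\in F$. Equivalently, $u$ has a single block on each non-zero $V_\lambda$, except possibly for one on which it has type $(m,1^h)$. This property passes to scalar multiples of $g$ and to $g$-invariant sections of $V$. We have $b(u)\geq e(s)$, with equality if and only if $g$ is cyclic. Finally, if $k$ is a power of $\ell$ and $\dim V_\lambda>k$, then
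\begin{equation}\label{rank}
\rk(u^k-1)|_{V_\lambda}\leq\dim V_\lambda-k,
\end{equation}
with equality if and only if $u$ has a single block on $V_\lambda$.

\begin{lemma}\label{power}
Let $g$ be almost cyclic, let $g^d$ be scalar, and let $k$ divide $d$. Then there is $\beta\in F$ such that $\rk(g^k-\beta)\leq d-k$, and $\dim\ker(g^k-\mu)\leq k$ for all $\mu\neq\beta$.
\end{lemma}

\begin{proof}
Choose $\alpha$ with $(g-\alpha)V$ cyclic. We may take $\alpha$ to be an eigenvalue, since otherwise $g$ is cyclic and any $\alpha$ will do. Put $\beta=\alpha^k$. The subspaces $(g^k-\beta)V$ and $\ker(g^k-\mu)$ lie in $(g-\alpha)V$, so they are cyclic. They are annihilated by $(x^d-\alpha^d)/(x^k-\alpha^k)$ and by $x^k-\mu$, respectively.
\end{proof}

Suppose that $\ell>0$, and let $\OO$ be a complete discrete valuation ring of characteristic $0$ with residue field $F$. A bar denotes reduction modulo its maximal ideal. We call $\OO$ unramified if $\ell$ generates this ideal. The fraction field of $\OO$ has trivial Brauer group. Hence an ordinary representation whose character field is unramified at $\ell$ can be written over an unramified $\OO$.

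\begin{lemma}\label{lift}
Let $\hat g$ be an automorphism of finite order of an $\OO$-lattice $X$, and let $g$ be its reduction.
\begin{enumerate}
\item If $g$ is almost cyclic, then all multiple eigenvalues of $\hat g$ have the same reduction.
\item Let $\OO$ be unramified. Let $\mu$ be an eigenvalue of $\hat g$ of multiplicity $m$, whose order has $\ell$-part $q$. Then $\bar X$ has an invariant subspace on which $g$ has $m$ blocks of size $\varphi(q)$ with eigenvalue $\bar\mu$.
\item Let $\OO$ be unramified and $g$ almost cyclic. If $\ell$ is odd, then $\hat g$ is almost cyclic. If $\ell=2$, then no multiple eigenvalue of $\hat g$ has order divisible by $4$.
\item Let $\OO$ be unramified. If $\hat g$ has simple spectrum, and eigenvalues with the same reduction have the same order, then $g$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of a polynomial in $\hat g$ is a pure sublattice, so its reduction embeds in $\bar X$. Extending $\OO$ and applying this to $\ker(\hat g-\mu)$ gives (1). For (2), write $\mu=\lambda\varepsilon$, where $\lambda\in\OO$ has order prime to $\ell$ and $\varepsilon$ has order $q$. The kernel of $\Phi_q(\lambda^{-1}\hat g)$ is free of rank $m$ over the discrete valuation ring $\OO[\varepsilon]$, and $\OO[\varepsilon]/(\ell)\cong F[x]/(x-1)^{\varphi(q)}$. Parts (3) and (4) follow from (1) and (2).
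\end{proof}

The next lemma collects two standard facts.

\begin{lemma}\label{green}
Let $H<GL(V)$ be finite, and let $u\in H$ have order $\ell$.
\begin{enumerate}
\item Suppose that $H$ is irreducible and $C_H(u)=\langle u\rangle\times Z(H)$. Then $u$ has at most one block of size less than $\ell$. Thus $u$ is cyclic if and only if $n\leq\ell$, and almost cyclic if and only if $n\leq\ell+1$.
\item Suppose that $u$ normalizes, but does not centralize, a subgroup $\langle y\rangle$ of prime order. Then $u$ is free on the direct summand $(y-1)V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $P=\langle u\rangle$ is a Sylow subgroup and $N_H(P)/P$ is abelian. By the Green correspondence, $V|_{N_H(P)}$ has at most one non-projective indecomposable summand. Every indecomposable $FN_H(P)$-module is uniserial for $P$ (see \cite{Al}).

(2) The group $\langle u\rangle$ permutes the non-trivial eigenspaces of $y$ in regular orbits.
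\end{proof}

\begin{lemma}\label{perp}
Let $u$ be an isometry of order $\ell$ of a unimodular symmetric $\OO$-lattice $X$, and suppose that $u$ is free on $\bar X$. Let $U$ be a pure sublattice of rank $m$, fixed pointwise by $u$, on which $\ell^{-1}(\ ,\ )$ is unimodular. Then $u$ has $m$ blocks of size $\ell-2$ on $\bar U^\perp/\bar U$, and all its other blocks there have size $\ell$.
\end{lemma}

\begin{proof}
The $\OO\langle u\rangle$-module $X$ is free. So $U$ has a basis $Nx_1,\dots,Nx_m$, where $N=1+u+\dots+u^{\ell-1}$. The $\bar x_i$ generate a free submodule $Y$ of $\bar X$ with socle $\bar U$. As $(x_i,Nx_j)=\ell^{-1}(Nx_i,Nx_j)$, the submodule $Y\cap Y^\perp$ meets $\bar U$ trivially, and so is zero. Hence $\bar X=Y\oplus Y^\perp$, and $\bar U^\perp/\bar U\cong (u-1)Y/\bar U\oplus Y^\perp$.
\end{proof}

We also need some of the computations in \cite[\S\S5--6]{DPZ}.

\begin{propo}[\cite{DPZ}]\label{data}
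The following unipotent elements have the types shown.
\begin{center}
\begin{tabular}{c|c|c|l}
group&$n$&$\ell$&order: type\\\hline\hline
$M_{23},M_{24}$&$11$&$2$&$8$: $(8,3)$\\
$3.M_{22}$&$6$&$2$&$4$: $(3,3)$ or $(4,2)$;\quad $8$: $(6)$\\
$J_2$&$6$&$2$&$4$: $(3,3)$;\quad $8$: $(6)$\\
$2.J_2$&$6$&$3$&$3$: $(2^3)$ or $(3,3)$\\
$2.J_2$&$6$&$5$&$5$: $(3,3)$ or $(4,2)$\\
$3.J_3$&$9$&$2$&$8$: $(8,1)$\\
$2.Suz$&$12$&$3$&$9$: $(8,4)$
\end{tabular}
\end{center}
The elements of order $31$ of $3.O'N$ in degree $45$, and those of order $67$ of $Ly$ in degree $111$, are not almost cyclic.
\end{propo}

\section{Generation by conjugates: the degrees}\label{secgen}

Until the end of Section \ref{leech}, $L<GL(V)$ is an irreducible quasi-simple group with $S=L/Z(L)$ sporadic, and $g$ is a non-scalar element normalizing $L$. The \emph{class} of $g$, and its \emph{order} $d$, are those of its image in $\Aut(S)$. We replace $g$ by a scalar multiple whenever this is convenient. The image of $g$ can be outer only if $V$ is \emph{invariant}, that is, isomorphic to its twist by an outer automorphism. In the cases below, $V$ is not invariant if $3$ divides $|Z(L)|$.

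For $1\neq h\in\Aut(S)$, let $r(h)$ be the least number of $S$-conjugates of $h$ which generate $\langle S,h\rangle$.

\begin{theor}[{\cite[Theorem 1.3]{FMOW}}]\label{gen}
We have $r(h)=3$ if $h$ is an involution, and $r(h)=2$ otherwise, with the following exceptions:
\begin{itemize}
\item $r=3$ for $3A$ in $J_2,McL,Co_1,Ly$, for $3AB$ in $Fi_{22},Fi_{23},Fi_{24}'$, for $4A$ in $HS$, and for $4D$ in $HN.2$;
\item $r=4$ for $2A$ in $J_2,Co_2,B$, for $2B$ in $M_{22}.2$, for $2C$ in $HS.2$, for $2D$ in $Fi_{22}.2$, and for $3A$ in $Suz$;
\item $r=5$ for $2C$ in $Fi_{24}$, and $r=6$ for $2A$ in $Fi_{22},Fi_{23}$.
\end{itemize}
\end{theor}

The case $k=1$ of the next lemma is \cite[Lemma 2.1]{DPZ}.

\begin{lemma}\label{bound}
If $h$ is non-scalar and normalizes $L$, then $\rk(h-\beta)\geq n/r(h)$ for all $\beta\in F$. If $g$ is almost cyclic, then $n\leq r(g^k)(d-k)$ for every divisor $k<d$ of $d$.
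\end{lemma}

\begin{proof}
Let $h_1,\dots,h_r$ be conjugates of $h$ whose images generate $\langle S,h\rangle$. The non-zero subspace $\sum(h_i-\beta)V$ is stable under each $h_i$, hence under $L$, and so equals $V$. The second assertion now follows from Lemma \ref{power}.
\end{proof}

Let $g$ be almost cyclic. We always have $n\geq5$, and $n\leq9$ occurs only for Mathieu groups and for $J_1,J_2,J_3$. Hence
\begin{equation}\label{b1}
n\leq2(d-1),\quad\text{unless $S=J_2$, $n=6$ and $g\in3A$.}
\end{equation}
If $S$ is a Mathieu group, $J_1$, $J_3$ or $Ru$, then also
\begin{equation}\label{b2}
n\leq4d/3\ \text{ if }3\mid d,\qquad n\leq3d/2\ \text{ if }4\mid d\text{ or }d=10.
\end{equation}
From now on we only consider orders $d$ allowed by Lemma \ref{bound}.

\begin{propo}\label{reduction}
If $g$ is almost cyclic, then $S$ and $n$ are as follows. Moreover, $L=M_{22}$ if $S=M_{22}$ and $n\geq20$.
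\begin{center}
\begin{tabular}{c|l||c|l||c|l}
$S$&$n$&$S$&$n$&$S$&$n$\\\hline\hline
$M_{11}$&$5,9,10,11$&$J_1$&$7,14,20$&$HS$&$20,21,22$\\
$M_{12}$&$6,10,11,12$&$J_2$&$6,13,14,21$&$McL$&$21,22$\\
$M_{22}$&$6,10,20,21$&$J_3$&$9,18$&$Co_3$&$22,23$\\
$M_{23}$&$11,21,22$&$Ru$&$28$&$Co_2$&$22,23$\\
$M_{24}$&$11,22,23$&$Suz$&$12$&$Co_1$&$24$
\end{tabular}
\end{center}
\end{propo}

\begin{proof}
The largest element orders in $J_2.2$, $HS.2$, $Suz.2$, $Fi_{22}.2$ and $J_4$ are $24,30,40,42,66$. For these elements we use Lemma \ref{bound} with $g^k$ of order $4,3,2,7,3$, respectively. For all others we use \eqref{b1}. The resulting bound is below the minimal degree for $J_4$, $HN$, $Th$, $Fi_{23}$, $Fi_{24}'$, $B$ and $M$. For the remaining groups it is:
\begin{center}
\begin{tabular}{cccccccccc}
$M_{11}$&$M_{12}$&$M_{22}$&$M_{23}$&$M_{24}$&$J_1$&$J_2$&$J_3$&$HS$&$McL$\\
$20$&$22$&$26$&$44$&$44$&$36$&$36$&$66$&$40$&$58$\\\hline
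$Suz$&$Co_3$&$Co_2$&$Co_1$&$He$&$Ru$&$O'N$&$Fi_{22}$&$Ly$\\
$60$&$58$&$58$&$118$&$82$&$56$&$110$&$72$&$132$
\end{tabular}
\end{center}
We go through the modules in \cite{HM} which satisfy these bounds and are not in the statement.

The modules of degree $21$ for $3.M_{22}$, $24$ for $12.M_{22}$ and $51$ for $He$ are not invariant. Lemma \ref{bound} then gives $n\leq20$, $n\leq20$ and $n\leq42$, which excludes them. For $3.O'N$ and $Ly$ only $d=31$ and $d=67$ remain, and Proposition \ref{data} applies. For $J_1$ with $\ell=19$ and $n=22,34$ only $d=19$ remains. Lemma \ref{green}(1) excludes this, and also the case $n=16$, $d=\ell=11$.

All other possibilities are in the table below. Here we use that the modules of degree $15$, those of degree $16$ with $\ell\neq11$, and those of $2.HS$ are not invariant.
\begin{longtable}{c|c|c|c|c|l}
$L$&$n$&$\ell$&$d$&$k$&eigenspace dimensions of $g^k$\\\hline\hline
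$M_{12},3.M_{22}$&$15$&$3$, resp.\ $2$&$11$&$1$&$(2^5,1^5)$\\
$M_{12}$&$15$&$3$&$10$&$2$&$(3^5)$\\
$M_{11},M_{12},4.M_{22}$&$16$&$\neq11$&$11$&$1$&$(2^5,1^6)$\\
$M_{12}$&$16$&$11$&$12$&$4$&$(6^2,4)$ or $(6,5^2)$\\
$M_{23},M_{24}$&$44$&$2$&$23$&$1$&$(2^{22})$\\
$J_1$&$27$&$11$&$19$&$1$&$(3,2^6,1^{12})$\\
$J_1$&$31$&$7$&$19$&$1$&$(2^{12},1^7)$\\
$J_2$&$36$&$\neq3,5$&$24$&$8$&$(18,9^2)$\\
$J_2,2.J_2$&$36$&$3$&$24$&$12$&$(20,16)$\\
$2.HS$&$28$&$5$&$20$&$10$&$(16,12)$\\
$3.McL$&$45$&$5$&$30$&$15$&$(24,21)$\\
$He$&$50$&$7$&$42$&$14$&$(20,15^2)$ or $(17^2,16)$\\\hline
$3.Fi_{22}$&$27$&$2$&$18$&$6$&$(9^3)$\\
&&&$20$&$4$&$(7,5^4)$\\
&&&$21$&$3$&$(4^6,3)$\\
&&&$22$&$2$&$(3^5,2^6)$\\
&&&$30$&$2$&$(3^5,2^2,1^8)$\\
&&&$24$&$8$&$(9^3)$ or $(15,6^2)$
\end{longtable}
Except in the very last case, two of the dimensions exceed $k$, contrary to Lemma \ref{power}. In the last case $u$ has order $8$ and at most one non-trivial block on each $V_\lambda$. So $\rk(u^4-1)\leq4+2+2$. But no element of $2A$ is a square in $Fi_{22}$. Hence $r(u^4)=3$ and $\rk(u^4-1)\geq9$, a contradiction.
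\end{proof}

\section{Cyclic and almost cyclic elements in the representations of the Mathieu groups}\label{mathieu}

\subsection{The deleted permutation modules}\label{perm}
Let $\Omega$ be a natural permutation domain for $S$, with $|\Omega|=11$ or $12$ if $S=M_{11}$. Let $I\subset F\Omega$ be the sum-zero submodule and $T$ the line of constants. Suppose that $V=I/(I\cap T)$. We assume that $g$ permutes $\Omega$. This omits only the outer elements of $M_{12}.2$ for $\ell=2$, which are treated in \ref{m12}. As $n\geq9$, we have $d\geq7$.

Suppose that two cycles of $g$ have length divisible by $k$. Then $F\Omega$ has a submodule $Y\cong(F[x]/(x^k-1))^2$, and $(g-1)^2Y$ is a section of $V$. This section is $(F[x]/(f))^2$, where $f=(x^k-1)/\gcd(x^k-1,(x-1)^2)$. So $g$ is not almost cyclic if $k\geq4$, or if $k=3\neq\ell$. The following cycle types remain.

(i) $g$ has just one non-trivial cycle, of length $11$ or $23$. Then $V$ is a section of the regular $F\langle g\rangle$-module, and $g$ is cyclic.

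(ii) $g$ has cycle type $(8,2,1)$ in $M_{11}$, or $(8,2,1^2)$ in $M_{12}$. If $\ell=2$, then $V$ is isomorphic to the permutation module on the ten moved points, so $g$ is not almost cyclic. If $\ell\neq2$, the eigenvalue $-1$ is double. The eigenvalue $1$ is also multiple, unless $S=M_{11}$ and $\ell=11$. In that case $g$ is almost cyclic.

(iii) $g$ has cycle type $(10,2)$ in $M_{12}$. If $\ell\neq2$, then $V_{-1}$ has two blocks, at least one of size $1$, and every other eigenvalue has one block. If $\ell=2$, then $V_1$ is the deleted module on the four orbits of $s$. As $u$ permutes these by a double transposition, it has type $(1,1)$ on $V_1$. The other eigenvalues have one block. So $g$ is always almost cyclic and never cyclic.

(iv) $g$ has cycle type $(21,3)$ in $M_{24}$, and $\ell=3$. Apply Lemma \ref{perp} to the fixed lattice of $s$ in $\OO\Omega$ and the all-one vector, of norm $24$. We find that $u$ has type $(3,1)$ on $V_1$. So $g$ is almost cyclic and not cyclic.

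\subsection{$L=M_{11}$, $n=5$, and $L=2.M_{12}$, $n=6$}\label{ternary}
Here $\ell=3$, $d\geq4$ and $g$ is inner. An element $u$ of order $3$ has $\rk(u-1)\geq3$, by Lemma \ref{bound}.

Let $n=5$. The elements of order $4$ have characteristic polynomial $\Phi_1\Phi_2^2\Phi_4$, and those of order $5,8,11$ have simple spectrum. If $d=6$, then $b(u)\leq2=e(s)$. So $g$ is cyclic and $u$ has type $(3,2)$.

Let $n=6$. The characteristic polynomial is $\Phi_1^2\Phi_2^2\Phi_4$ for $d=4$, and $\Phi_1^2\Phi_5$ for $d=5$. The spectrum is simple for $d=8,10,11$. If $g\in6A$, then $s$ has two eigenspaces of dimension $3$, conjugate over $\FF_3$. As $\rk(u-1)\geq3$, each has a single block, and $g$ is cyclic. If $g\in6B$, we may take $g\in M_{11}$. Then $\dim V_1=4$ and $\dim V_{-1}=2$. The $5$-dimensional section shows that the types on these spaces are $(3,1)$ and $(2)$. So $g$ is almost cyclic and not cyclic.

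\subsection{$S=M_{11},M_{12}$: the remaining cases}\label{m12}

(i) Let $L=M_{12}$, $\ell=2$ and $n=10$, with $g$ outer. Then $d=10$ or $12$. The outer involutions form one class and invert elements of order $11$, so they are free by Lemma \ref{green}(2). If $d=10$, then $b(u)=5=e(s)$ and $g$ is cyclic.

If $d=12$, then $s$ has multiplicities $(4;3,3)$ or $(2;4,4)$, and $\rk(u^2-1)\geq4$. By \eqref{rank}, every $V_\lambda$ of dimension greater than $2$ has a single block. Now $M_{12}.2$ preserves the non-degenerate quadratic form on $V$ that comes from half the weight. The Dickson invariant $h\mapsto\rk(h-1)\bmod2$ is a homomorphism, and it is non-trivial on an outer involution. So $\rk(u-1)$ is odd. Hence $u$ is non-trivial on $V_1$ when $\dim V_1=2$, and $g$ is cyclic in both cases.

(ii) Let $L=2.M_{12}$, $\ell\neq2$ and $n=10$. These modules are invariant and lift to characteristic $0$. Their restrictions are the modules of degree $10$ for $M_{11}$ not covered by \ref{perm}. The elements of order $8$ have two double eigenvalues. In characteristic $0$ all the elements of order $10,11,12$ have simple spectrum. They remain cyclic when $\ell$ divides $d$, as we now show.

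For $\ell=11$ use Lemma \ref{green}(1). For $\ell=5$ the module is projective, so $b(u)=2=e(s)$. For $\ell=3$ we have $e(s)=4$, and we need $\rk(u-1)\geq6$. If $u\in3A$, then $u$ lies in $M_{11}$, on which $V$ is the exterior square of a module of degree $5$. So $u$ has type $(3^3,1)$, by \ref{ternary}. If $u\in3B$, then $M_{12}$ is generated by $u$ and some $t\in2B$; its standard generators are such a pair \cite{Wi}. As $t$ has eigenspaces of dimensions $4$ and $6$, the argument of Lemma \ref{bound} gives $\rk(u-1)\geq10-4$.

(iii) Let $L=2.M_{12}$, $\ell\neq2,3$ and $n=12$. In characteristic $0$ the elements of $8AB$, $10ABC$ and $12BC$ have a pair of multiple eigenvalues $\pm\lambda$. They are excluded by Lemma \ref{lift}(1). The class $12A$, whose square is $6A$, has characteristic polynomial $x^{12}+1$ and is cyclic. For $d=11$ the polynomial is $\Phi_1^2\Phi_{11}$. So $g$ is almost cyclic and not cyclic, by Lemma \ref{green}(1) if $\ell=11$.

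\subsection{$L=3.M_{22}$, $n=6$, and $L=2.M_{22}$, $n=10$}
Let $n=6$, so that $\ell=2$. Proposition \ref{data} covers $d=4,8$. The spectrum is simple for $d=7,11$, and has one double eigenvalue for $d=5$. If $d=6$, then $s$ has multiplicities $(2;2,2)$. Also $u$ is the square of an element of order $4$, so it has type $(2^2,1^2)$. Thus $g$ is almost cyclic and not cyclic.

Let $n=10$, so that $\ell\neq2$. The module is invariant and lifts to characteristic $0$. There the elements of order $7$ have three double eigenvalues, and those of order $8$ have a pair of multiple eigenvalues $\pm\lambda$. Those of order $10,11,12,14$ have simple spectrum. For $\ell=3,5,7,11$, an element of order $\ell$ has type $(3^3,1)$, $(5,5)$, $(7,3)$, $(10)$, respectively. This follows from Lemma \ref{green}, where for $\ell=3$ we use a subgroup $7{:}3$. Hence $g$ is not almost cyclic for $d=7,8$, while $b(u)=e(s)$ for $d=10,11,12,14$.

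\subsection{The binary Golay modules}
Let $\ell=2$, with $n=11$ and $L=M_{23},M_{24}$, or with $n=10$ and $L=M_{22}$. We regard $g$ as an element of $M_{24}$; here $d\geq7$. In degree $11$ the classes $3A$, $3B$, $5A$, $7AB$ have multiplicities
$$(5;3,3),\qquad(3;4,4),\qquad(3;2^4),\qquad(2;2^3,1^3),$$
and the elements of order $11,15,21,23$ have simple spectrum. A module of degree $10$ for $M_{22}.2$ is obtained by removing a trivial composition factor. So $d=7$ is excluded, and so is $d=8$ by Proposition \ref{data}.

If $d=10$, then $u\in2B$ inverts an element of order $11$. So it has type $(2^5)$ or $(2^5,1)$. Thus $g$ is cyclic if $n=10$. If $n=11$, then $g$ is almost cyclic, with type $(2,1)$ on $V_1$.

If $g\in12B$, then $s\in3B$ and $u^2\in2B$. So $\rk(u^2-1)=5$, and $g$ is cyclic by \eqref{rank}. If $g\in12A$, then $s\in3A$ and $\rk(u^2-1)\geq4$ by Lemma \ref{bound}. As $u^4=1$, the ranks on the three eigenspaces of $s$ are at most $2,1,1$, so these values are attained. Thus $g$ is cyclic if $n=10$. If $n=11$, then $g$ is almost cyclic, with type $(4,1)$ on $V_1$.

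Let $d=14$. If $n=11$, then $\rk(u-1)\geq4$, so $b(u)\leq7=e(s)$. If $n=10$, the three $2$-dimensional eigenspaces of $s$ are conjugate over $\FF_2$, so $u$ is non-trivial on each. In both cases $g$ is cyclic.

\section{Cyclic and almost cyclic elements in the representations of $J_1$, $J_2$, $J_3$ and $Ru$}\label{janko}

\subsection{$S=J_1$}
Let $\ell=11$. The case $d=11$ is covered by Lemma \ref{green}(1). Otherwise the eigenvalues in degree $7$ are $1,\varepsilon^{\pm a},\varepsilon^{\pm b},\varepsilon^{\pm c}$, for a suitable $\varepsilon$ of order $d$, where:
\begin{center}
\begin{tabular}{c|cccccc}
$d$&$5$&$6$&$7$&$10$&$15$&$19$\\\hline
$a,b,c$&$1,1,3$&$1,2,3$&$1,2,4$&$1,2,7$&$1,3,11$&$1,7,11$
\end{tabular}
\end{center}
So $g$ is cyclic for $d\geq7$, has one double eigenvalue for $d=6$, and has two for $d=5$. In degree $14$ the further exponents are $0,\pm(a-b),\pm(b-c),\pm(c-a)$. For $d=10$ the exponents $\pm1$ are repeated, while for $d=15,19$ only $0$ is repeated.

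Let $\ell=2$ and $n=20$, so that $d=11,15$ or $19$. The elements of order $11$, $5$ and $19$ have multiplicities $(0;2^{10})$, $(4;4^4)$ and $(2;1^{18})$. Using Lemma \ref{power} for $d=15$, we see that $g$ is almost cyclic exactly when $d=19$.

\subsection{$S=J_2$}\label{j2}
Let $W$ be a module of degree $6$ for $2.J_2$. It lifts to characteristic $0$, with character field $\mathbb Q(\sqrt5)$, and is invariant only if $\ell=5$. For $\ell\neq2$ write $\wedge^2W=F\oplus A$ and $\wedge^3W=W\oplus A'$. The other modules to be considered are $A$ (or its factor of degree $13$ if $\ell=3$), $S^2W$ and $A'$. The first two are invariant only if $\ell=5$, and $A'$ is always invariant.

The eigenvalues of $g$ on $W$, taken in characteristic $0$, are $\varepsilon^{\pm a},\varepsilon^{\pm b},\varepsilon^{\pm c}$, for a suitable $\varepsilon$ of order $N$. They are given in the next table. Outer classes are in brackets, and their entries come from the $5$-modular table. The exponents on $A$ are $0,0,\pm a\pm b,\pm a\pm c,\pm b\pm c$. On $S^2W$ one adds $0,\pm2a,\pm2b,\pm2c$. On $A'$ they are $\pm a,\pm b,\pm c,\pm a\pm b\pm c$.
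\begin{longtable}{c|c|c|c|c}
class&$N$&$a,b,c$&repeated on $A$&repeated on $A'$\\\hline\hline
$3A$&$3$&$1,1,1$&&\\
$4A$; $5AB$&$4$; $5$&$0,1,1$&&\\
$5CD$; $6A$; $[8B]$&$5$; $6$; $8$&$1,1,2$&&\\
$[4B]$&$4$&$0,1,2$&&\\
$[4C]$&$8$&$1,1,3$&&\\\hline
$6B$, $[6C]$&$12$&$1,3,5$&&\\
$7A$; $8A$, $[8C]$&$7$; $8$&$1,2,3$&&\\\hline
$10AB$&$20$&$1,5,9$&$0,\pm4,\pm6,10$&$\pm5$\\
$10CD$&$10$&$1,2,3$&$0,\pm1,5$&$0,\pm2,\pm4$\\
$12A$&$12$&$1,4,5$&$0,\pm3,6$&$0,\pm2,\pm4$\\
$15AB$&$15$&$2,5,7$&$0,\pm3$&$0,\pm5$\\
$[12B]$&$12$&$1,2,4$&$0,\pm3,6$&$\pm1,\pm5$\\
$[12C]$&$24$&$1,3,7$&$0,\pm4$&$\pm3$\\
$[14A]$&$28$&$1,3,9$&$0$&none\\
$[24AB]$&$24$&$1,2,7$&$0$&none
\end{longtable}
The last two columns are needed only for $d\geq10$, by Lemma \ref{bound}.

(i) Let $V=W$. The classes in the first part of the table have at least two multiple eigenvalues. They are excluded by Proposition \ref{data} if $d$ is a power of $\ell$, by Lemma \ref{lift}(3) if $g\in6A$ and $\ell=3$, and by Lemma \ref{lift}(1) otherwise. The other classes have simple spectrum, and we claim that they remain cyclic when $\ell$ divides $d$.

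Let $\ell=2$. For $6B$ and $10AB$, the involution $u\in2B$ lies in a subgroup $7{:}6$. So it is free, and $b(u)=3=e(s)$. For $10CD$, the eigenspaces of $s$ have dimensions $2,2,1,1$. The first two are dual to each other, so $u$ is non-trivial on both. For $8A$ and $12A$, Proposition \ref{data} gives $b(u)=e(s)$.

Let $\ell=3$. For $6B$ the subgroup $7{:}6$ gives $b(u)=2=e(s)$. For $12A$ and $15AB$ we have $b(u)\leq3=e(s)$. If $\ell=5$, then $b(u)=2=e(s)$. If $\ell=7$, Lemma \ref{green}(1) applies. This proves the claim.

(ii) Let $V$ be $A$, its factor of degree $13$, or $S^2W$. If $d=10,12$ or $15$, the table shows that two distinct eigenvalues on $V$ have more than one block, unless $d=15$ and $\ell=5$. In that case $u$ has type $(3)$ on both eigenspaces of $s$ in $W$. Their tensor product has type $(5,3,1)$, so $V_1$ has blocks of sizes $5$ and $3$. Thus none of these elements is almost cyclic.

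There remain $14A$ and $24AB$ for $\ell=5$. Both are almost cyclic on $A$, with $1$ as a double eigenvalue. On $S^2W$ the exponents $\pm2$ are repeated for $14A$. For $24AB$ only $0$ is repeated, and it occurs three times.

(iii) Let $V=A'$. It is the reduction of a character of $2.J_2.2$ whose field is unramified at every odd prime. All outer classes are $5$-regular, so the table gives the eigenvalues for this character. By Lemma \ref{lift}(3), only $14A$ and $24AB$ remain, and these have simple spectrum. If $\ell=7$, the module is projective, so $14A$ is cyclic. If $\ell=3$ and $d=24$, then $e(s)=6$, and $u\in3A$ has type $(2^3)$ on $W$ by Lemma \ref{lift}(2). So $u$ has type $(3^2,2^7)$ on $\wedge^3W$ and $(3^2,2^4)$ on $V$. Again $g$ is cyclic.

\subsection{$S=J_3$}
None of the modules is invariant. Let $n=9$, so that $\ell=2$ and $d\geq8$. The spectrum is simple for $d=9,15,17,19$. By Proposition \ref{data}, the elements of order $8,4,2$ have types $(8,1)$, $(4^2,1)$, $(2^4,1)$. For $d=10$ and $d=12$ the multiplicities of $s$ are $(1;2^4)$ and $(1;4,4)$. So $b(u)=e(s)$ in both cases.

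Let $n=18$, so that $d=15,17$ or $19$. The module is the reduction of a character of $3.J_3$. For $d=17$ and $d=19$ the characteristic polynomials are $\Phi_1^2\Phi_{17}$ and $\Phi_{19}$, and Lemma \ref{green}(1) covers $d=\ell$.

Let $d=15$. If $\ell\neq5$, then $g^3$ has eigenspace dimensions $(4^3,3^2)$, contrary to Lemma \ref{power}. If $\ell=5$, then $s\in3A$ has eigenspace dimensions $(8,5,5)$. The subgroup $A_6$ of its centralizer acts irreducibly on the first eigenspace. There $u$ has type $(5,3)$, by Lemma \ref{green}(1). So $g$ is not almost cyclic.

\subsection{$S=Ru$}
Here $n=28$ and $d=20,24,26$ or $29$. The module is the reduction of a character of $2.Ru$ with field $\mathbb Q(i)$. For $d=29$ the characteristic polynomial is $\Phi_{29}$, and $g$ is cyclic by Lemma \ref{lift}(4).

In characteristic $0$, the elements of order $5$ have multiplicities $(8;5^4)$ or $(4;6^4)$, and those of order $3$ have $(10;9,9)$. So Lemma \ref{power} excludes $d=20,24$ for $\ell=0,2$. For $d=26$ the characteristic polynomial is $\Phi_4^2\Phi_{52}$. This excludes $d=26$ for $\ell=0$, and Lemma \ref{lift}(3) then excludes all three orders for odd $\ell$. Finally, if $d=26$ and $\ell=2$, then $u\in2B$ inverts an element of order $29$. So $u$ is free, and has type $(2,2)$ on $V_1$. Thus $g$ is not almost cyclic.

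\section{Cyclic and almost cyclic elements in the representations arising from the Leech lattice}\label{leech}

\subsection{$S=Suz$: inner elements}\label{suz}
Here $n=12$ and $d\geq7$. The module is a reduction of the complex Leech lattice, which is defined over $\ZZ[\omega]$ with $\omega^2+\omega+1=0$. Only the prime $3$ ramifies. In characteristic $0$ the classes $18AB$ have simple spectrum, and so do the following:
\begin{center}
\begin{tabular}{ccccccc}
$12D$&$13AB$&$14A$&$15AB$&$20A$&$21AB$&$24A$\\\hline
$\Phi_8\Phi_{24}$&$\Phi_{13}$&$\Phi_{28}$&$\Phi_5\Phi_{15}$&$\Phi_{10}\Phi_{20}$&$\Phi_{21}$&$\Phi_{12}\Phi_{24}$
\end{tabular}
\end{center}
We show that these classes are cyclic in every characteristic. For $\ell\geq5$ this follows from Lemma \ref{lift}(4).

Let $\ell=2$. The same lemma covers $12D$ and $14A$. An involution $t$ has $\rk(t-1)\geq4$. For $18AB$ this gives $b(u)\leq8=e(s)$. For $20A$ and $24A$ the eigenspace dimensions of $s$ are $(3^4)$ and $(6,6)$, so \eqref{rank} applies with $k=2$ and $k=4$.

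Let $\ell=3$. The class $3C$ meets a subgroup $13{:}6$, so it has type $(3^4)$. For $21AB$ the six $2$-dimensional eigenspaces of $s$ are conjugate over $\FF_3$, so $u\in3A$ has type $(2^6)$. The elements of order $9$ have type $(8,4)$, and so their cubes, which lie in $3B$, have type $(3^2,2^2,1^2)$. Thus $b(u)=e(s)$, with value $4$ for $12D$ and $15AB$, value $6$ for $21AB$ and $24A$, and value $2$ for $18AB$.

The class $11A$ has characteristic polynomial $\Phi_1^2\Phi_{11}$. Using Lemma \ref{green}(1) for $\ell=11$, we see that it is always almost cyclic and never cyclic.

No other class is almost cyclic. For $d=7,8,10$, and for $15C$, the characteristic polynomials are
$$\Phi_7^2;\qquad\Phi_4^2\Phi_8^2,\ \ \Phi_1^2\Phi_4\Phi_8^2,\ \ \Phi_1^2\Phi_2^2\Phi_4^2\Phi_8;\qquad\Phi_5^2\Phi_{10},\ \ \Phi_4^2\Phi_{20};\qquad\Phi_3^2\Phi_{15}.$$
Lemma \ref{lift} excludes these, except for $15C$ with $\ell=3$. There $u\in3A$ has type $(2,2)$ on $V_1$. An element of order $9$ has at least three double eigenvalues if $\ell\neq3$, and type $(8,4)$ if $\ell=3$. Finally, let $d=12$ and $g\notin12D$. If $\ell\neq2$, then $g^3$ has two eigenspaces of dimension $4$, and Lemma \ref{power} applies. If $\ell=2$, then either $g^4\in3A$ has two eigenspaces of dimension $6$, or $i$ is an eigenvalue of $\hat g^3$ of multiplicity $4$. We use Lemma \ref{power} in the first case and Lemma \ref{lift}(3) in the second.

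\subsection{$S=Suz$: outer elements}
Here $\ell=3$. The outer elements of $6.Suz.2$ are antilinear on the complex Leech lattice. So we may take $g\in GL(12,3)$, multiplying the invariant symplectic form by $-1$. Therefore
\begin{equation}\label{sym}
\text{the eigenvalues $\lambda$, $\lambda^3$ and $-\lambda^{-1}$ of $g$ have the same block sizes.}
\end{equation}
In particular, this holds for the pair $\pm1$ and for the pair $\pm i$. No $\lambda$ equals both $\lambda^3$ and $-\lambda^{-1}$. So if $g$ is almost cyclic, then it is cyclic and $d\geq12$. The orders to be considered are $12,14,16,22,24,28,30$ and $40$.

If $d=28$ or $40$, then $g^2$ is cyclic, and hence so is $g$. If $d=22$ or $30$, then $g^2\in11A$ or $15C$. Only one eigenvalue of $g^2$ has more than one block. It is $1$ or $-1$, and it has two blocks. So $g$ is cyclic by \eqref{sym}.

If $d=14$, every eigenvalue satisfies $\lambda^{27}=\lambda^{-1}$, so $-\lambda$ is also an eigenvalue. As $g^2$ has six distinct eigenvalues, $g$ has twelve. If $d=16$, then $g^2$ or $-g^2$ has characteristic polynomial $\Phi_1^2\Phi_4\Phi_8^2$. An eigenvalue of order $16$ satisfies $\lambda^9=-\lambda$. So $g$ is again cyclic by \eqref{sym}.

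Let $d=12$. If $g^6\in2A$, then $g^6$ has an eigenspace of dimension $8>6$, so $g$ is not cyclic. If $g^6\in2B$, then $u\in3C$ and $s^4=-1$. Suppose that $s$ has only two eigenvalues $\lambda,\lambda^3$. Then $s$ is a polynomial in $s^2$, and so centralizes an element of order $5$. But $Suz.2$ has no outer element of order $20$. So $e(s)=4=b(u)$, and $g$ is cyclic.

Let $d=24$. Then $u\in3A$ or $3B$. Write $V=Y\oplus Y'$, where $s^4$ is $-1$ on $Y$ and $1$ on $Y'$. The eigenspaces of $s^2$ have dimension at most $4$. Also $\dim Y=4$ or $8$, and $\dim Y=8$ if $u\in3B$. By \eqref{sym}, each eigenspace of $s^2$ in $Y'$ splits into two eigenspaces of $s$, on which $u$ has the same type. If $u\in3A$, all blocks have size $2$. If $u\in3B$, this pairing forces type $(2,2)$ on $Y'$. In both cases $g$ is cyclic on $Y'$, and $u$ has type $(2)$, $(2,2)$ or $(3,1)$ on each eigenspace of $s^2$ in $Y$. Hence $g$ is cyclic unless $s$ has an eigenvalue of multiplicity $4$, and in that case it is not. Among the cubes of the elements of order $24$, this happens exactly for the class $8D$ in the $3$-modular table.

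\subsection{The Leech lattice}
Let $\Lambda$ be the Leech lattice and $\bL=\Lambda\otimes F$. Each remaining group $L$ fixes pointwise a primitive sublattice $U$, and $V=\bar U^\perp/(\bar U\cap\bar U^\perp)$:
\begin{itemize}
\item for $Co_1$, $U=0$;
\item for $Co_2$ and $Co_3$, $U=\ZZ v$, with $(v,v)=4$ and $6$, respectively;
\item for $McL$, $U$ has rank $2$ and determinant $15$, and contains orthogonal vectors $v,w$ of norms $6,10$;
\item for $HS$, $U$ has Gram matrix $\left(\begin{smallmatrix}4&2\\2&6\end{smallmatrix}\right)$, and contains orthogonal vectors $v,w$ of norms $4,20$.
\end{itemize}
The outer elements of $McL.2<Co_3$ and of $HS.2<Co_2$ fix $v$ and negate $w$. So in all cases we may take $g\in\Aut(\Lambda)$.

\begin{lemma}\label{shapes}
If $g$ is almost cyclic on $V$, then its class in $Co_1$ is listed below, and $\ell$ satisfies the condition shown. The polynomial is the characteristic polynomial of $g$ or $-g$ on $\Lambda$.
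\begin{center}
\begin{tabular}{c|l|c||c|l}
$20B$&$\Phi_1^2\Phi_2^2\Phi_4^2\Phi_5\Phi_{10}\Phi_{20}$&$\ell=2$&$23AB$&$\Phi_1^2\Phi_{23}$\\
$28A$&$\Phi_1^2\Phi_4^2\Phi_7\Phi_{28}$&$\ell=2$&$26A$&$\Phi_{52}$\\
$21C$&$\Phi_1^2\Phi_3^2\Phi_7\Phi_{21}$&$\ell=3$&$28B$&$\Phi_{56}$\\
$24F$&$\Phi_1^2\Phi_2^2\Phi_3^2\Phi_4\Phi_6\Phi_{12}\Phi_{24}$&$\ell=3$&$30C$&$\Phi_{20}\Phi_{60}$\\
$33A$&$\Phi_3^2\Phi_{33}$&$\ell=3$&$35A$&$\Phi_{35}$\\
$22A$&$\Phi_1^2\Phi_2^2\Phi_{11}\Phi_{22}$&&$39AB$&$\Phi_{39}$\\
$30D$&$\Phi_1^2\Phi_2^2\Phi_3\Phi_5\Phi_6\Phi_{10}\Phi_{30}$&&$40A$&$\Phi_{20}\Phi_{40}$\\
$30E$&$\Phi_1^2\Phi_3\Phi_5\Phi_{15}\Phi_{30}$&&$42A$&$\Phi_{84}$\\
$36A$&$\Phi_3\Phi_9\Phi_{12}\Phi_{36}$&&$60A$&$\Phi_{15}\Phi_{60}$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
We have $d\geq11$ by \eqref{b1}. As $g$ preserves a non-degenerate form on $V$, each eigenvalue other than $\pm1$ has one block. These eigenvalues have the same blocks on $V$ as on $\bL$.

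Suppose that $\Phi_k^2$ divides the characteristic polynomial, with $k\geq3$. By Lemma \ref{lift}(2), the primitive $k$-th roots of unity reduce to $\pm1$, and $\bar U^\perp$ has a submodule with two blocks of size $\varphi(k)$. Since $\dim(\bar U\cap\bar U^\perp)\leq2$, the module $V$ has a section of type $(2,2)$ if $\varphi(k)\geq4$. So $(k,\ell)$ is $(3,3)$, $(6,3)$ or $(4,2)$. The classes listed are those of order at least $11$ whose Frame shapes satisfy this condition.
\end{proof}

\begin{lemma}\label{jordan}
The classes $26A$, $28B$, $30C$, $35A$, $39AB$, $40A$, $42A$ and $60A$ are cyclic on $\bL$, and so is $36A$ if $\ell\neq3$. In the cases below, with the sign of $g$ as in Lemma \ref{shapes}, each eigenvalue other than $\pm1$ has one block on $\bL$, and the types at $\pm1$ are as shown. Here $t$ is a power of $u$ of order $\ell$.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$g$&$\ell$&$t$&$\dim\bL_\lambda$, $\lambda\neq\pm1$&$\bL_1$&$\bL_{-1}$ $(\ell\neq2)$\\\hline\hline
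$20B$&$2$&$2C$&$4^4$&$(4,4)$&\\
$21C$&$3$&$3D$&$3^6$&$(3,3)$&\\
$22A$&$2$&$2C$&$2^{10}$&$(2,2)$&\\
&$11$&$11A$&&$(11,1)$&$(11,1)$\\
$23AB$&$23$&$23AB$&&$(23,1)$&\\
$24F$&$3$&$3C$&$3^2,2^4$&$(3,3)$&$(3,1)$\\
$28A$&$2$&$2A$&$3^6$&$(3,3)$&\\
$30D$&$2$&$2A$&$2^6,1^8$&$(2,2)$&\\
&$3$&$3B$&$3^4,1^4$&$(3,1)$&$(3,1)$\\
&$5$&$5B$&$5^2,1^2$&$(5,1)$&$(5,1)$\\
$30E$&$2$&$2A$&$2^8,1^6$&$(1,1)$&\\
&$3$&$3C$&$3^4,2^4$&$(3,1)$&\\
&$5$&$5C$&$5^2,4^2$&$(5,1)$&\\
$36A$&$3$&$3C$&$8^2$&$(7,1)$&
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
As a $\ZZ_\ell\langle t\rangle$-lattice, $\Lambda\otimes\ZZ_\ell$ is a sum of trivial, cyclotomic and regular lattices, of ranks $1$, $\ell-1$ and $\ell$ \cite[\S34]{CR}. Each reduces to a single block. Let $c$ be the number of regular summands, and let $N=1+t+\dots+t^{\ell-1}$. As $\Lambda$ is unimodular, the dual of the fixed lattice $\Lambda^t$ is $\ell^{-1}N\Lambda$. Hence $\det\Lambda^t=\ell^c$. The fixed lattices are known \cite{HL,HoM}, and give the following types:
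\begin{center}\small
\begin{tabular}{c|ccccccc}
$t$&$2A$&$2C$&$3B$&$3C$&$3D$&$5B$&$5C$\\\hline
rank of $\Lambda^t$&$16$&$12$&$12$&$6$&$8$&$8$&$4$\\
$c$&$8$&$12$&$6$&$5$&$8$&$4$&$3$\\
type&$(2^8,1^8)$&$(2^{12})$&$(3^6,1^6)$&$(3^5,2^4,1)$&$(3^8)$&$(5^4,1^4)$&$(5^3,4^2,1)$
\end{tabular}
\end{center}
The elements of order $11$ and $23$ are coordinate permutations, of types $(11^2,1^2)$ and $(23,1)$.

Consider the rows of the table in which $u$ has order $\ell$. For $30E$ with $\ell=2$, the element $u$ is trivial on the fixed lattice of $s$, and we set $\bL_1$ aside. Then in each of these rows $\sum\lfloor\dim\bL_\lambda/\ell\rfloor=c$. So every $\bL_\lambda$ has as many blocks of size $\ell$ as its dimension allows, and the type of $t$ determines the rest.

For $20B$ the element $u^2$ is free, so $u$ has type $(4^6)$. For $28A$, $36A$ and $60A$ with $\ell=2$, we have $(u-1)^3=0$ and $\rk(u^2-1)=8$. So $u$ has type $(3^8)$. For $40A$ with $\ell=2$, we have $(u-1)^6=0$ and $\rk(u^4-1)=8$, so $u$ has type $(6^4)$. For $30C$ with $\ell=3$, the element $u\in3D$ has type $(3^8)$. This settles these cases.

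For $36A$ with $\ell=3$, the spaces $\bL_1,\bL_i,\bL_{-i}$ have dimension $8$, and the last two are dual. The ranks of $u^3-1$ on them are at most $5$ and have sum $14$. So they are $4,5,5$, which forces the types $(7,1),(8),(8)$. All the remaining assertions follow from Lemma \ref{lift}(4).
\end{proof}

\subsection{$S=Co_1$}
Lemma \ref{lift}(3) excludes $20B$, $21C$, $24F$, $28A$ and $33A$. The classes $22A$ and $30D$ are excluded by Lemma \ref{lift}(1) if $\ell\neq2$, and by Lemma \ref{jordan} if $\ell=2$. The classes $23AB$ and $30E$, and $36A$ for $\ell=3$, are almost cyclic and not cyclic. The other classes of Lemma \ref{shapes} are cyclic.

\subsection{$S=Co_2$}
The relevant classes are $20B$, $23AB$, $24AB$, $28A$, $30A$ and $30BC$. They lie in the classes $20B$, $23AB$, $24F$, $28A$, $30D$ and $30E$ of $Co_1$.

If $\ell\neq2$, then $\bL=V\oplus F\bar v$. By Lemmas \ref{shapes} and \ref{jordan}, the classes $23AB$ and $30BC$ are cyclic, $30A$ is almost cyclic and not cyclic, and the others are not almost cyclic.

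The same holds for $\ell=2$, where $V=\bar v^\perp/F\bar v$. Indeed, $V_1=0$ for $23AB$ and $30BC$. For $20B$, the space $V_1$ has a section of type $(2,2)$. For $28A$, it has dimension $4$, and on it $(u-1)^3=0$ and $\rk(u-1)\geq2$. Blocks of each odd size come in pairs in a symplectic group, so the type is $(2,2)$. For $30A$, we have $\dim V_1=2$, and $u-1$ has rank $6$ on the sum of the other $V_\lambda$. As $(v,v)=4$, the quadratic form of $\Lambda$ passes to $V$. The Dickson invariant vanishes on $Co_2$, so $\rk(u-1)$ is even. Hence $u$ has type $(1,1)$ on $V_1$.

\subsection{$S=Co_3$}\label{co3}
The relevant classes are $21A$, $22AB$, $23AB$, $24AB$ and $30A$. They lie in $21C$, $22A$, $23AB$, $24F$ and $30E$.

If $\ell\neq2,3$, then $\bL=V\oplus F\bar v$. So $23AB$ and $30A$ are cyclic, and $22AB$ are almost cyclic and not cyclic.

If $\ell=2$, then $23AB$ and $30A$ are cyclic, since $V_1=0$. For $22AB$, Lemma \ref{perp} shows that $u$ is free on $V$. So $b(u)=11=e(s)$.

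Let $\ell=3$. The classes $23AB$ are cyclic. For $22AB$ the only multiple eigenvalue is $-1$, and it is double. For $21A$, Lemma \ref{perp} applied to the fixed lattice of $s$ gives type $(3,1)$ on $V_1$. For $30A$, the space $V_1$ is a non-degenerate orthogonal plane, so $u$ has type $(1,1)$ on it. Thus $21A$, $22AB$ and $30A$ are almost cyclic and not cyclic. For $24AB$, either $V_{-1}$ has type $(3,3)$, or $V_{-1}$ has type $(3,1)$ and so does $V_1$, by Lemma \ref{perp}. In neither case is $g$ almost cyclic.

\subsection{$S=McL$}
The relevant classes are $30AB$ and the outer classes $22AB$ and $24AB$. They lie in $30E$, $22A$ and $24F$. The module $V$ is a section of the $Co_3$-module $V'$ of \ref{co3}.

The classes $30AB$ are cyclic on $V'$ if $\ell\neq3$, and have $\dim V_1=1$ if $\ell=3$. So they are always cyclic on $V$. The classes $22AB$ are also always cyclic. For $\ell\neq2,11$ their characteristic polynomial divides $x^{22}-1$. For $\ell=2$ we have $V=V'$. For $\ell=11$ we have $\bL=V\oplus F\bar v\oplus F\bar w$, and Lemma \ref{jordan} applies.

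For $24AB$ we must have $\ell=3$. Then $V'=V\oplus F\bar w$ and $gw=-w$. So $V'_{-1}$ has a block of size $1$, and by \ref{co3} both $V'_1$ and $V'_{-1}$ have type $(3,1)$. Hence $V_1$ has type $(3,1)$ and $V_{-1}$ has type $(3)$. Thus $g$ is almost cyclic and not cyclic.

\subsection{$S=HS$}
There are two relevant classes, both outer. One is $30A$, which lies in $30D$. The other consists of the elements of order $20$ with $g^4\in5B$, and lies in $20B$. We denote it by $20^*$.

For $20^*$ we must have $\ell=2$. The involution $u^2$ is free on $\bL$ and fixes $U$ pointwise. Half the Gram matrix of $U$ has determinant $5$. By Lemma \ref{perp}, $u^2$ is free on $V$. So $b(u)=5=e(s)$, and $g$ is cyclic.

Let $g\in30A$. If $\ell\neq2,5$, then $\bL=V\oplus F\bar v\oplus F\bar w$, and $g$ is cyclic. If $\ell=2$, then $V_1=0$, and $g$ is cyclic. If $\ell=5$, then $V_1$ has type $(5)$. The space $\bL_{-1}$ is an orthogonal sum of blocks of sizes $5$ and $1$. The vector $\bar w$ is isotropic and fixed by $u$, so it spans the socle of the first block. Hence $V_{-1}$ has type $(3,1)$, and $g$ is almost cyclic and not cyclic.

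\section{Cyclic and almost cyclic elements of arbitrary order: the results}\label{results}

Proposition \ref{reduction} and Sections \ref{mathieu}--\ref{leech} together prove our main theorem.

\begin{theor}\label{main}
Let $F$ be an algebraically closed field of characteristic $\ell\geq0$. Let $L<GL(n,F)$ be an irreducible quasi-simple group with $S=L/Z(L)$ sporadic, and let $g\in GL(n,F)$ be a non-scalar element normalizing $L$. Then $g$ is almost cyclic if and only if its class in $\Aut(S)$ appears in the following table, which also says whether $g$ is cyclic.
\end{theor}

Outer classes are in brackets, and the corresponding modules are invariant. A row applies to every module with the given $L$, $n$ and $\ell$. The notation $(m.)S$ means $m.S$ modulo the $\ell$-part of its centre. Where two degrees are given, $n$ is the minimal degree of $L$ in characteristic $\ell$.

{\small
\begin{longtable}{c|c|c|l|l}
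$L$&$n$&$\ell$&cyclic&almost cyclic, not cyclic\\\hline\hline
\endhead
$M_{11}$&$5$&$3$&$5A,6A,8AB,11AB$&$4A$\\
&$9$&$11$&$11AB$&$8AB$\\
&$10$&any&$11AB$&\\
&$11$&$\neq2,3$&$11AB$&\\\hline
$M_{12}$&$10$&$2$&$11AB,[10BC,12ABC]$&$10A$\\
&$10$&$3$&$11AB$&$10A$\\
&$11$&$\neq2,3$&$11AB$&$10A$\\\hline
$2.M_{12}$&$6$&$3$&$6A,8AB,10A,11AB$&$5A,6B$\\
&$10$&$\neq2$&$10A,11AB,[10BC,12ABC]$&\\
&$12$&$\neq2,3$&$[12A]$&$11AB$\\\hline
$3.M_{22}$&$6$&$2$&$7AB,8A,11AB$&$5A,6A$\\
$(2.)M_{22}$&$10$&any&$11AB,[10A,12A,14AB]$&\\\hline
$M_{23}$&$11$&$2$&$11AB,14AB,15AB,23AB$&\\
&$21,22$&$\neq2$&$23AB$&\\\hline
$M_{24}$&$11$&$2$&$11A,12B,14AB,15AB,21AB,23AB$&$10A,12A$\\
&$22$&$3$&$23AB$&$21AB$\\
&$23$&$\neq2,3$&$23AB$&\\\hline
$J_1$&$7$&$11$&$7A,10AB,11A,15AB,19ABC$&$6A$\\
&$14$&$11$&&$15AB,19ABC$\\
&$20$&$2$&&$19ABC$\\\hline
$(2.)J_2$&$6$&any&$6B,7A,8A,10ABCD,12A,15AB$;&\\
&&&$[6C,8C,12BC,14A,24AB]$ if $\ell=5$&\\
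$2.J_2$&$14$&$\neq2$&$[14A,24AB]$&\\
$J_2$&$14$&$5$&&$[14A,24AB]$\\
&$21$&$5$&&$[24AB]$\\\hline
$3.J_3$&$9$&$2$&$9ABC,10AB,12A,15AB,17AB,19AB$&$8A$\\
$(3.)J_3$&$18$&any&$19AB$&$17AB$\\\hline
$(2.)Ru$&$28$&any&$29AB$&\\\hline
$(6.)Suz$&$12$&any&$12D,13AB,14A,15AB,18AB$,&$11A$\\
&&&$20A,21AB,24A$; $[\,\dagger\,]$ if $\ell=3$&\\\hline
$HS$&$20$&$2$&$[20^*,30A]$&\\
&$21$&$5$&&$[30A]$\\
&$22$&$\neq2,5$&$[30A]$&\\\hline
$McL$&$21,22$&any&$30AB,[22AB]$&$[24AB]$ if $\ell=3$\\\hline
$Co_3$&$22$&$2$&$22AB,23AB,30A$&\\
&$22$&$3$&$23AB$&$21A,22AB,30A$\\
&$23$&$\neq2,3$&$23AB,30A$&$22AB$\\\hline
$Co_2$&$22,23$&any&$23AB,30BC$&$30A$\\\hline
$(2.)Co_1$&$24$&any&$26A,28B,30C,35A,39AB,40A$,&$23AB,30E$;\\
&&&$42A,60A$; $36A$ if $\ell\neq3$&$36A$ if $\ell=3$
\end{longtable}}

\noindent Here $20^*$ is the outer class of order $20$ with $g^4\in5B$. The symbol $\dagger$ stands for all outer elements of order $14,16,22,28,30$ or $40$, those of order $12$ with $g^6\in2B$, and those of order $24$ with $g^3\notin8D$. The last condition says that $g^3$ has no eigenvalue of multiplicity $4$.

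It remains to consider the irreducible groups whose quasi-simple subgroup is reducible.

\begin{theor}\label{induced}
Let $G<GL(n,F)$ be a finite irreducible group such that $G/Z(G)$ is almost simple with sporadic socle $S$. Suppose that the quasi-simple normal subgroup $L$ of $G$ is reducible. Then a non-scalar $g\in G$ is almost cyclic if and only if $n=12$ and one of the following holds:
\begin{enumerate}
\item $S=M_{12}$, $\ell=3$, and $g$ has order $11$ modulo $Z(G)$;
\item $S=M_{12}$, $\ell=3$, and $g\in12A$;
\item $S=J_2$, $\ell\neq5$, and $g\in12C$, $14A$ or $24AB$.
\end{enumerate}
The element $g$ is cyclic in cases $(2)$ and $(3)$, but not in case $(1)$.
\end{theor}

\begin{proof}
By Clifford theory, $G/Z(G)=S.2$ and $V=W\oplus W'$. Here $W$ and $W'$ are non-isomorphic irreducible $L$-modules, interchanged by the outer elements. The group $Z(L)$ is central in $G$, so $3$ does not divide its order.

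If $g$ is outer, its invariant factors on $V$ are the polynomials $f(x^2)$, where $f$ runs over those of $g^2$ on $W$. None of them is linear. So $g$ is almost cyclic if and only if it is cyclic, and this holds if and only if $g^2$ is cyclic on $W$. If $g$ is inner and almost cyclic, then it is almost cyclic on $W$. In addition, its minimum polynomials on $W$ and $W'$ have no common factor of degree $2$.

In either case $W$ is a non-invariant module from Theorem \ref{main}. So $(S,\dim W)$ is one of $(M_{12},6)$, $(M_{12},10)$ and $(J_3,18)$ with $\ell=3$, or $(M_{12},11)$, or $(J_2,6)$ with $\ell\neq5$. The only squares of outer elements which are cyclic on these modules lie in $6A$ for $(M_{12},6)$, and in $6B,7A,12A$ for $(J_2,6)$. This gives (2) and (3).

For inner elements we compare the eigenvalues found in Sections \ref{mathieu} and \ref{janko}. If $\dim W\geq10$, the two minimum polynomials are equal. For $J_2$ they are equal if $5\nmid d$. Otherwise the two lists of exponents in \ref{j2} share a pair $\pm a$, which gives a common quadratic factor. For $(M_{12},6)$ the module $W'$ is dual to $W$. There is a common factor $\Phi_5$ for $5A$, a common factor $x^2+1$ for $6A$ and $10A$, and a common factor $x^2-1$ for $6B$ and $8AB$. For $d=11$ the characteristic polynomial on $V$ is $\Phi_1^2\Phi_{11}$. This gives (1).
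\end{proof}

\begin{corol}
Let $G<GL(n,F)$ be a finite irreducible group such that $G/Z(G)$ is almost simple with sporadic socle $S$, and let $g\in G$ be non-scalar and almost cyclic. Then $n\leq28$, and $S$ is a Mathieu group, a Conway group, $J_1$, $J_2$, $J_3$, $HS$, $McL$, $Suz$ or $Ru$. Each of these fifteen groups occurs. The minimum polynomial of $g$ has degree at least $n-1$, unless $S=J_2$, $\ell=5$, $n=21$ and $g\in24AB$, in which case it has degree $19$.
\end{corol}

\begin{proof}
Only the last assertion needs comment. In every non-cyclic case found above, the exceptional eigenvalue has exactly two Jordan blocks, apart from the case stated, where it has three.
\end{proof}

\end{document}
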